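\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wei}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Singular-degenerate equations via a Liouville theorem]
{Sobolev estimates for singular-degenerate quasilinear equations via a Liouville theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

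\begin{document}

\begin{abstract}
We give a short proof of the weighted $W^1_p$ estimate of Dong, Phan, and Sire for the conormal problem for quasilinear elliptic equations with weight $\dist(x,\partial\Omega)^\alpha$, $\alpha\in(-1,\infty)$. The boundary is handled by a Liouville theorem, a blow-up argument, and an integration in the normal variable. No boundary Lipschitz estimate, weighted Sobolev inequality, reverse H\"older inequality, or comparison problem is needed.
\end{abstract}

\maketitle

\section{Introduction and problem setting}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain with outward unit normal $\vec\nu$, and put $d(x)=\dist(x,\partial\Omega)$. This note concerns the conormal problem
\begin{equation}\label{main-eqn}
\left\{
\begin{aligned}
\dv\big[\mu(x)\big(\A(x,\nabla u)-\F\big)\big]&=0&&\text{in }\Omega,\\
\mu(x)\big(\A(x,\nabla u)-\F\big)\cdot\vec\nu&=0&&\text{on }\partial\Omega.
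\end{aligned}\right.
\end{equation}
The weight $\mu$ is positive and continuous in $\Omega$, and for some $\alpha\in(-1,\infty)$ and $r_0>0$,
\begin{equation}\label{mu-def}
\mu(x)=d(x)^\alpha\quad\text{whenever}\quad d(x)<r_0 .
\end{equation}
For $\kappa\in(0,1)$, let $\cA_\kappa$ be the set of maps $a:\R^n\to\R^n$ such that, for all $\xi,\xi'\in\R^n$,
\begin{equation}\label{structure}
a(0)=0,\qquad \wei{a(\xi)-a(\xi'),\xi-\xi'}\ge\kappa|\xi-\xi'|^2,\qquad |a(\xi)-a(\xi')|\le\kappa^{-1}|\xi-\xi'| .
\end{equation}
We call $\A$ a \emph{$\kappa$-field} if it is measurable in $x$ and $\A(x,\cdot)\in\cA_\kappa$ for every $x$.

Dong, Phan, and Sire \cite{DPS} proved that weak solutions of \eqref{main-eqn} satisfy
\[
\int_\Omega|\nabla u|^p\mu\,dx\le N\int_\Omega|\F|^p\mu\,dx,\qquad p\in[2,\infty),
\]
if $\A$ has small mean oscillation in $x$ and $\partial\Omega$ has a small Lipschitz constant. Their result includes $\alpha\ge1$, where $\mu$ lies outside the $A_2$ framework of \cite{FKS}. Linear equations in a half space had been treated earlier in \cite{DP}.

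The proof in \cite{DPS} starts from a boundary Lipschitz estimate for equations with frozen coefficients, which requires a weighted Moser iteration and a separate analysis of the normal derivative. The solution is then compared with those of two auxiliary boundary value problems, with the help of a weighted Gehring lemma. The level set method of \cite{CP} yields the boundary $L_p$ estimate, and the interior estimate is quoted from the uniformly elliptic theory. Boundary Lipschitz estimates and level sets remain the tools in recent work on related conormal problems; see \cite{FP}.

Our purpose is to show that the boundary part of this scheme can be replaced by a much softer argument. The only regularity result that we quote is the interior local boundedness theorem of De Giorgi and Moser for uniformly elliptic equations.

The argument builds on several known ideas. Deriving estimates from a Liouville theorem by blow-up is due to Simon \cite{Simon}. It was used for H\"older and Schauder estimates with the weight $|x_n|^\alpha$ by Sire, Terracini, and Vita \cite{STV}. Lewenstein-Sanpera and Ros-Oton \cite{LR} combined it with the sharp maximal function to obtain $L_p$ estimates for the Laplacian. Compactness arguments for quasilinear equations with BMO coefficients appear in \cite{BW,NP}. Summing interior estimates over balls of radius comparable to $d(x)$ is also a familiar device; see \cite{Krylov,LLZ,Shen}. What we add is the nonlinear Liouville theorem of Section~\ref{sec-liouville}, with a proof that needs no boundary regularity, and the inequality \eqref{key} below, which turns it into an $L_p$ estimate by a single integration.

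\section{Function spaces, definitions, and statement of the main result}

We identify a weight $\sigma$ with the measure $\sigma\,dx$. The space $W^1_p(U,\sigma)$ consists of the functions that belong to $L_p(U,\sigma)$ together with their weak gradients. We write $\fint$ for an average, $B_r(x)$ and $B'_r(x')$ for balls in $\R^n$ and $\R^{n-1}$, and $\Omega_r(x)=\Omega\cap B_r(x)$. Centers at the origin are omitted.

\begin{definition}
Given $\F\in L_2(\Omega,\mu)^n$, a \emph{weak solution} of \eqref{main-eqn} is a function $u\in W^1_2(\Omega,\mu)$ with
\begin{equation}\label{weak}
\int_\Omega\wei{\A(x,\nabla u)-\F,\nabla\varphi}\,d\mu=0\qquad\text{for all }\varphi\in C^\infty(\overline\Omega).
\end{equation}
\end{definition}

\begin{definition}
For $a:\R^n\to\R^n$, let $[a]=\sup_{\xi\ne0}|a(\xi)|/|\xi|$. The \emph{mean oscillation} of a $\kappa$-field $\A$ on a set $U$ with respect to a weight $\sigma$ is
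\[
\Theta(\A;U,\sigma)=\fint_U[\A(x,\cdot)-\A_{U,\sigma}]\,d\sigma(x),
\qquad\text{where}\quad \A_{U,\sigma}(\xi)=\fint_U\A(x,\xi)\,d\sigma(x).
\]
\end{definition}

Note that $\A_{U,\sigma}\in\cA_\kappa$. By the triangle inequality, for every $a\in\bigcup_{\kappa'}\cA_{\kappa'}$,
\begin{equation}\label{osc}
\Theta(\A;U,\sigma)\le2\fint_U[\A(x,\cdot)-a]\,d\sigma(x).
\end{equation}

\begin{definition}
The domain $\Omega$ is \emph{$\delta$-Lipschitz} if each point of $\partial\Omega$ has a neighborhood in which, after a rigid motion, $\Omega$ coincides with $\{x_n>\gamma(x')\}$ for some $\gamma:\R^{n-1}\to\R$ with Lipschitz constant at most $\delta$.
\end{definition}

We prove the following form of \cite[Theorem 2.5]{DPS}.

\begin{theorem}\label{main-thm}
Let $\alpha\in(-1,\infty)$, $\kappa\in(0,1)$, and $p\in[2,\infty)$. There is $\delta=\delta(n,\kappa,\alpha,p)>0$ with the following property. Suppose that $\Omega$ is $\delta$-Lipschitz, $\mu$ satisfies \eqref{mu-def}, $\A$ is a $\kappa$-field, and for some $R_0>0$,
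\begin{equation}\label{BMO}
\Theta(\A;\Omega_\rho(x),\mu)\le\delta\qquad\text{for all }x\in\overline\Omega,\ \rho\in(0,R_0).
\end{equation}
Then for every $\F\in L_p(\Omega,\mu)^n$, the problem \eqref{main-eqn} has a weak solution, unique up to an additive constant. Every weak solution $u$ lies in $W^1_p(\Omega,\mu)$, and
\begin{equation}\label{main-est}
\|\nabla u\|_{L_p(\Omega,\mu)}\le N\|\F\|_{L_p(\Omega,\mu)},\qquad
\|u\|_{L_p(\Omega,\mu)}\le N\|u\|_{L_2(\Omega,\mu)}+N\|\F\|_{L_p(\Omega,\mu)},
\end{equation}
where $N=N(n,\kappa,\alpha,p,r_0,R_0,\Omega,\mu)$.
\end{theorem}

\begin{remark}
The $(\delta,\rho_0)$-Lipschitz domains of \cite{DPS} are $\delta$-Lipschitz, because the graph in their definition is a relatively open part of $\partial\Omega$ and a Lipschitz domain lies on one side of its boundary. The positivity of $\mu$ in $\Omega$ and the connectedness of $\Omega$ are used tacitly in \cite{DPS}. We need connectedness only for existence, uniqueness, and the Poincar\'e inequality; without it, one argues in each of the finitely many components. For $n=1$, \eqref{weak} says that $\A(x,u')=\F$, and the theorem is elementary. We do not reprove the boundary Lipschitz estimate of \cite{DPS} or its local estimate for partially BMO coefficients, which are not part of Theorem~\ref{main-thm}.
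\end{remark}

Here is the idea of the proof. By the interior theory, it is enough to estimate the quadratic mean of $\nabla u$ near each point $x$ at the scale $d(x)$. Let $E(r)$ and $H(r)$ be the weighted quadratic means of $\nabla u$ and $\F$ at scale $r$ around a fixed boundary point. A blow-up argument shows that for every $\eta>0$ there is $K$ such that, if $\delta$ is small,
\begin{equation}\label{key}
E(r)^p\le\sum_{k=1}^K\big(\eta\,E(2^kr)^p+K\,H(2^kr)^p\big).
\end{equation}
We integrate \eqref{key} against $r^\alpha\,dr$. The $k$th term acquires the factor $2^{-k(1+\alpha)}$, which is summable because $\alpha>-1$. The terms containing $E$ are therefore absorbed when $\eta$ is small.

Section~\ref{sec-liouville} contains the Liouville theorem. In Section~\ref{sec-flat} we prove and integrate \eqref{key}, and in Section~\ref{sec-global} we deduce Theorem~\ref{main-thm}. The appendix supplies a proof of the known interior estimate.

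\section{A Liouville theorem for homogeneous equations in the half space}\label{sec-liouville}

For $y'\in\R^{n-1}$ and $r>0$, put
\[
Q_r(y')=B'_r(y')\times(0,r),\qquad d\omega=x_n^\alpha\,dx,
\]
so that $\omega(Q_r(y'))=r^{n+\alpha}\omega(Q_1)$. Let $\A$ be a $\kappa$-field and $\F\in L_2(Q_R(y'),\omega)^n$. We say that $u\in W^1_2(Q_R(y'),\omega)$ is a \emph{solution in $Q_R(y')$ with data $(\A,\F)$} if
\[
\int\wei{\A(x,\nabla u)-\F,\nabla\varphi}\,d\omega=0
\]
for all $\varphi\in W^1_2(Q_R(y'),\omega)$ that vanish outside $Q_r(y')$ for some $r<R$. This includes the conormal condition on $\{x_n=0\}$.

We use two classical facts. The first is Hardy's inequality \cite[Theorem 330]{HLP}: for $q\in(1,\infty)$ and $f$ locally absolutely continuous on $(0,T]$ with $f(T)=0$,
\[
\int_0^T|f|^qs^\alpha\,ds\le\Big(\frac q{1+\alpha}\Big)^q\int_0^T|sf'|^qs^\alpha\,ds .
\]
Apply it to $f(s)=\chi(s)w(x',s)$, where $\chi=1$ on $(0,t)$ and $\chi$ decreases linearly to $0$ on $(t,2t)$. For weakly differentiable $w$, this gives
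\begin{equation}\label{hardy}
\|w\|_{L_q(B'_R\times(0,t),\omega)}\le Nt\|\partial_nw\|_{L_q(B'_R\times(0,2t),\omega)}+N\|w\|_{L_q(B'_R\times(t,2t),\omega)},
\end{equation}
with $N=N(q,\alpha)$. The second fact is interior local boundedness.

\begin{lemma}[De Giorgi, Moser]\label{DGM}
Let $z\in W^1_2(B_{2r})$, and let $b$ be a vector field with $\dv b=0$ weakly in $B_{2r}$. If $\wei{b,\nabla z}\ge\Lambda^{-1}|\nabla z|^2$ and $|b|\le\Lambda|\nabla z|$ a.e., then
\[
\|z\|_{L_\infty(B_r)}^2\le N(n,\Lambda)\fint_{B_{2r}}z^2\,dx .
\]
\end{lemma}

This is \cite[Theorem 8.17]{GT} for the equation $\dv(M\nabla z)=0$. Indeed, with $\xi=\nabla z$, take $M=|\xi|^{-2}(\wei{b,\xi}I+b\otimes\xi-\xi\otimes b)$ where $\xi\neq0$, and $M=I$ elsewhere. Then $M$ is bounded and uniformly elliptic, and $M\nabla z=b$.

\begin{theorem}\label{liouville}
Let $a\in\cA_\kappa$, and let $v$ be a solution with data $(a,0)$ in every $Q_R$. If
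\[
\fint_{Q_R}|\nabla v|^2\,d\omega\to0\quad\text{as }R\to\infty,
\]
then $v$ is constant.
\end{theorem}

\begin{proof}
Fix $h\in\R^{n-1}\times\{0\}$, and put $z=v(\cdot+h)-v$ and $b=a(\nabla v(\cdot+h))-a(\nabla v)$. Since $\omega$ is invariant under translation by $h$,
\begin{equation}\label{z-eqn}
\int\wei{b,\nabla\varphi}\,d\omega=0,\qquad \wei{b,\nabla z}\ge\kappa|\nabla z|^2,\qquad |b|\le\kappa^{-1}|\nabla z|,
\end{equation}
where $\varphi\in W^1_2(\R^n_+,\omega)$ is any function with bounded support. Moreover, $\int_{Q_R}z^2\,d\omega\le|h|^2\int_{Q_{R+|h|}}|\nabla v|^2\,d\omega$, so
\begin{equation}\label{z-decay}
\fint_{Q_R}z^2\,d\omega\to0\quad\text{as }R\to\infty .
\end{equation}

Let $\ell>0$, $w=(z-\ell)_+$, and $\tau\in(0,1/2)$. If $x\in Q_R$ and $x_n\ge\tau R$, then $B_{\tau R/2}(x)\subset Q_{2R}$, and the weight is comparable to a constant on this ball. Lemma~\ref{DGM}, applied there to a constant multiple of $x_n^\alpha b$, gives
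\[
\|z\|^2_{L_\infty(Q_R\cap\{x_n>\tau R\})}\le N(n,\kappa,\alpha,\tau)\fint_{Q_{2R}}z^2\,d\omega .
\]
By \eqref{z-decay}, $w=0$ in $Q_R\cap\{x_n>\tau R\}$ for all large $R$. For such $R$,
\[
\int_{Q_R}w^2\,d\omega\le N\tau^2R^2\int_{Q_R}|\nabla w|^2\,d\omega\le N\tau^2\int_{Q_{2R}}w^2\,d\omega,\qquad N=N(n,\kappa,\alpha).
\]
The first inequality is \eqref{hardy} with $t=\tau R$. The second is Caccioppoli's inequality, obtained from \eqref{z-eqn} with $\varphi=\zeta^2w$ for a cut-off function $\zeta$. Choose $\tau$ so that $2^{n+\alpha}N\tau^2\le1$. Then for all large $R$ and all $k\ge1$,
\[
\fint_{Q_R}w^2\,d\omega\le\fint_{Q_{2^kR}}w^2\,d\omega\le\fint_{Q_{2^kR}}z^2\,d\omega .
\]
Letting $k\to\infty$ gives $w=0$. As $\ell>0$ is arbitrary, $z\le0$, and the same argument for $(-z,-b)$ gives $z=0$.

Since $h$ is arbitrary, $v=v(x_n)$. Test the equation with $\zeta(x')(v(x_n)-v(T))\mathbf 1_{\{x_n<T\}}$, where $T>0$, $\zeta\in C_0^\infty(\R^{n-1})$, and $\int\zeta\,dx'=1$. The term containing $\nabla\zeta$ integrates to zero in $x'$, so
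\[
0=\int_0^T\wei{a(v'e_n),v'e_n}\,s^\alpha\,ds\ge\kappa\int_0^T|v'|^2s^\alpha\,ds .
\]
Hence $v$ is constant.
\end{proof}

\section{Boundary \texorpdfstring{$L_p$}{Lp} estimates for averages in flat domains}\label{sec-flat}

For a vector field $f$, define a function of the point $(y',r)\in\R^n_+$ by
\[
\cE f(y',r)=\Big(\fint_{Q_r(y')}|f|^2\,d\omega\Big)^{1/2}.
\]
The goal of this section is the following estimate.

\begin{theorem}\label{flat-thm}
Let $p\in(2,\infty)$. There are positive constants $\delta_1$ and $N$, depending only on $n,\kappa,\alpha,p$, with the following property. If $u$ is a solution in $Q_{2R}$ with data $(\A,\F)$ and $\Theta(\A;Q_r(y'),\omega)\le\delta_1$ for all $(y',r)\in Q_R$, then
\[
\fint_{Q_R}(\cE\nabla u)^p\,d\omega\le N\Big(\fint_{Q_{2R}}|\nabla u|^2\,d\omega\Big)^{p/2}+N\fint_{Q_{2R}}|\F|^p\,d\omega .
\]
\end{theorem}

We derive it from the precise form of \eqref{key}.

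\begin{proposition}\label{key-prop}
Let $p\in(2,\infty)$ and $\eta>0$. There are $K\in\mathbb N$ and $\delta_1>0$, depending only on $n,\kappa,\alpha,p,\eta$, with the following property. If $u$ is a solution in $Q_{2^Kr}(y')$ with data $(\A,\F)$ and $\Theta(\A;Q_{2^Kr}(y'),\omega)\le\delta_1$, then \eqref{key} holds with $E=\cE\nabla u(y',\cdot)$ and $H=\cE\F(y',\cdot)$.
\end{proposition}

The proof uses a standard consequence of monotonicity. Let $U_0=B'_1\times(1/2,1)$.

\begin{lemma}\label{compact}
Let $R>1$, and let $u_j$ be solutions in $Q_R$ with data $(\A_j,\F_j)$, where the $\A_j$ are $\kappa$-fields. Suppose that $\int_{U_0}u_j\,dx=0$, that $\nabla u_j$ is bounded in $L_2(Q_R,\omega)$, and that for some $a_j\in\cA_\kappa$,
\[
\int_{Q_R}\big([\A_j(x,\cdot)-a_j]+|\F_j|^2\big)\,d\omega\to0 .
\]
Then, along a subsequence, $a_j\to a\in\cA_\kappa$ locally uniformly and $u_j\to v$ in $W^1_2(Q_r,\omega)$ for every $r<R$, where $v$ is a solution in $Q_R$ with data $(a,0)$.
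\end{lemma}

\begin{proof}
The convergence of the $a_j$ follows from the Arzel\`a--Ascoli theorem. By the unweighted Poincar\'e inequality and Rellich's theorem, we may assume that $u_j\to v$ in $L_2(B'_R\times(t,R))$ for every $t\in(0,R)$. We may also assume that $\nabla u_j\rightharpoonup\nabla v$ in $L_2(Q_R,\omega)$. Put $w_j=u_j-v$. By \eqref{hardy}, $v\in L_2(Q_R,\omega)$ and $\limsup_j\|w_j\|_{L_2(Q_R,\omega)}\le Nt$ for all small $t$. Thus $w_j\to0$ in $L_2(Q_R,\omega)$.

Next, $\A_j(x,\nabla v)\to a(\nabla v)$ in measure, hence in $L_2(Q_R,\omega)$ by dominated convergence. Take $0\le\zeta\in C_0^\infty(B'_R\times(-R,R))$ with $\zeta=1$ in $Q_r$, and test the equation of $u_j$ with $\zeta w_j$. We obtain
\begin{align*}
\kappa\int\zeta|\nabla w_j|^2\,d\omega&\le\int\zeta\wei{\A_j(x,\nabla u_j)-\A_j(x,\nabla v),\nabla w_j}\,d\omega\\
&=\int\zeta\wei{\F_j-\A_j(x,\nabla v),\nabla w_j}\,d\omega+\int w_j\wei{\F_j-\A_j(x,\nabla u_j),\nabla\zeta}\,d\omega .
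\end{align*}
The first term on the right tends to zero because $\F_j-\A_j(x,\nabla v)$ converges strongly and $\nabla w_j\rightharpoonup0$. The second does so because $w_j\to0$ strongly. Hence $\nabla u_j\to\nabla v$ and $\A_j(x,\nabla u_j)\to a(\nabla v)$ in $L_2(Q_r,\omega)$, and we can pass to the limit in the equation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key-prop}]
Suppose that for every $j$ there is a counterexample with $K=j$ and $\delta_1=2^{-j(n+\alpha)}/j$. In it, $e:=E(r)>0$. Put $y=(y',0)$, and rescale:
\[
u_j(x)=\frac{u(y+rx)-c}{re},\qquad \A_j(x,\xi)=\frac{\A(y+rx,e\xi)}e,\qquad \F_j(x)=\frac{\F(y+rx)}e,
\]
with $c$ chosen so that $\int_{U_0}u_j\,dx=0$. This preserves $\kappa$ and $\Theta$, and $u_j$ is a solution in $Q_{2^j}$ with data $(\A_j,\F_j)$. Let $E_j=\cE\nabla u_j(0,\cdot)$ and $H_j=\cE\F_j(0,\cdot)$, and let $a_j$ be the $\omega$-average of $\A_j$ over $Q_{2^j}$. Then
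\[
E_j(1)=1,\qquad \sum_{k=1}^j\big(\eta E_j(2^k)^p+jH_j(2^k)^p\big)<1,\qquad \int_{Q_{2^j}}[\A_j(x,\cdot)-a_j]\,d\omega\le\frac{\omega(Q_1)}j .
\]
So Lemma~\ref{compact} applies in each $Q_{2^k}$. A diagonal argument gives $a\in\cA_\kappa$ and a solution $v$ with data $(a,0)$ in every $Q_R$ such that
\[
\cE\nabla v(0,1)=1,\qquad \sum_{k=1}^\infty\cE\nabla v(0,2^k)^p\le\frac1\eta .
\]
Thus $\cE\nabla v(0,R)\to0$ along $R=2^k$, and therefore as $R\to\infty$. By Theorem~\ref{liouville}, $v$ is constant, which contradicts $\cE\nabla v(0,1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat-thm}]
By scaling, assume that $R=1$. Take $K$ and $\delta_1$ from Proposition~\ref{key-prop}, with $\eta$ defined by $\eta\sum_{k\ge1}2^{-k(1+\alpha)}=1/2$. Fix $y'\in B'_1$ and $\epsilon\in(0,2^{-K})$. Integrating \eqref{key} against $r^\alpha\,dr$ over $(\epsilon,2^{-K})$ and substituting $2^kr$ for $r$ in the $k$th term, we get
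\[
\int_\epsilon^{2^{-K}}E^pr^\alpha\,dr\le\frac12\int_\epsilon^1E^pr^\alpha\,dr+N\int_0^1H^pr^\alpha\,dr .
\]
Since $E(r)^2\le Nr^{-n-\alpha}\|\nabla u\|_{L_2(Q_2,\omega)}^2$, the integrals of $E^p$ are finite, and the part over $(2^{-K},1)$ is at most $N\|\nabla u\|^p_{L_2(Q_2,\omega)}$. We absorb, let $\epsilon\to0$, and integrate in $y'$ to find
\[
\int_{Q_1}(\cE\nabla u)^p\,d\omega\le N\|\nabla u\|^p_{L_2(Q_2,\omega)}+N\int_{Q_1}(\cE\F)^p\,d\omega .
\]
To estimate the last term, write
\[
\cE\F(y',r)^2=\fint_{Q_1}|\F(y'+rz',rz_n)|^2\,d\omega(z).
\]
For fixed $z\in Q_1$, the linear map $(y',r)\mapsto(y'+rz',rz_n)$ sends $Q_1$ into $Q_2$ and multiplies $\omega$-measure by $z_n^{1+\alpha}$. Minkowski's inequality in $L_{p/2}(Q_1,\omega)$ therefore gives
\[
\|\cE\F\|_{L_p(Q_1,\omega)}^2\le\|\F\|^2_{L_p(Q_2,\omega)}\fint_{Q_1}z_n^{-2(1+\alpha)/p}\,d\omega(z)=\frac p{p-2}\|\F\|^2_{L_p(Q_2,\omega)}.\qedhere
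\]
\end{proof}

\section{Global \texorpdfstring{$L_p$}{Lp} estimates}\label{sec-global}

Throughout this section the hypotheses of Theorem~\ref{main-thm} hold with $\delta\in(0,1/2)$, and $u$ is a weak solution of \eqref{main-eqn}. We put
\[
G(x)=\Big(\fint_{B_{d(x)/4}(x)}|\nabla u|^2\,dy\Big)^{1/2},\qquad x\in\Omega .
\]
The interior theory bounds $\nabla u$ by $G$, and Theorem~\ref{flat-thm} bounds $G$.

\subsection{Interior estimates}

The next result involves neither a weight nor a boundary. It is well known (see \cite{BCGOP,BW,CP,NP}) and is also quoted in \cite[Section 5.1]{DPS}. Since the side conditions vary in the literature, we prove this version in Appendix~\ref{app}.

\begin{theorem}\label{interior-thm}
Let $p\in(2,\infty)$. There are positive constants $\delta_0$ and $N$, depending only on $n,\kappa,p$, with the following property. Let $\A$ be a $\kappa$-field with $\Theta(\A;B,1)\le\delta_0$ for all balls $B\subset B_{2r}$, and let $u\in W^1_2(B_{2r})$ satisfy $\dv(\A(x,\nabla u)-\F)=0$ weakly in $B_{2r}$. Then
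\[
\fint_{B_r}|\nabla u|^p\,dx\le N\Big(\fint_{B_{2r}}|\nabla u|^2\,dx\Big)^{p/2}+N\fint_{B_{2r}}|\F|^p\,dx .
\]
\end{theorem}

\begin{lemma}\label{whitney}
If $p>2$ and $\delta$ is small in terms of $n,\kappa,p$, then
\[
\|\nabla u\|_{L_p(\Omega,\mu)}\le N\|G\|_{L_p(\Omega,\mu)}+N\|\F\|_{L_p(\Omega,\mu)} .
\]
\end{lemma}

\begin{proof}
There is $\lambda\in(0,1/8)$ such that, for all $x\in\Omega$,
\[
2\lambda d(x)<R_0\qquad\text{and}\qquad|\mu(y)/\mu(x)-1|\le\delta\quad\text{for }y\in B_{2\lambda d(x)}(x).
\]
This follows from \eqref{mu-def} when $d(x)<r_0/2$, and from the uniform continuity of $\log\mu$ on $\{d\ge r_0/4\}$ otherwise. In $B_{2\lambda d(x)}(x)$, $u$ solves the unweighted equation with the data $\hat\A(y,\xi)=\mu(y)\A(y,\xi)/\mu(x)$ and $\mu(y)\F(y)/\mu(x)$. Here $\hat\A$ is a $\kappa/2$-field. For each ball $B\subset B_{2\lambda d(x)}(x)$, \eqref{osc} with $a=\A_{B,\mu}$ and \eqref{BMO} give $\Theta(\hat\A;B,1)\le N(\kappa)\delta$. Hence, by Theorem~\ref{interior-thm},
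\begin{equation}\label{pointwise}
\fint_{B_{\lambda d(x)}(x)}|\nabla u|^p\,dy\le NG(x)^p+N\fint_{B_{2\lambda d(x)}(x)}|\F|^p\,dy .
\end{equation}
Let $c\in\{\lambda,2\lambda\}$ and $y\in\Omega$. The set $\{x\in\Omega:|x-y|<c\,d(x)\}$ lies between $B_{cd(y)/2}(y)$ and $B_{2cd(y)}(y)$, and on it $d(x)$ and $\mu(x)$ are comparable to $d(y)$ and $\mu(y)$. By Fubini's theorem, $\int_\Omega\fint_{B_{cd(x)}(x)}g\,dy\,d\mu(x)$ is thus comparable to $\int_\Omega g\,d\mu$ for every $g\ge0$. It remains to integrate \eqref{pointwise} against $d\mu(x)$.
\end{proof}

\subsection{Boundary estimates}

We flatten the boundary in the usual way, as in \cite[Section 5.2]{DPS}. Given $x_0\in\partial\Omega$, choose coordinates in which $x_0=0$ and $\Omega=\{x_n>\gamma(x')\}$ near $x_0$, and set $\Psi(y)=(y',y_n+\gamma(y'))$. Fix $R\in(0,R_0/3)$ so small that $\Psi$ maps $B'_{8R}\times(-8R,8R)$ into this neighborhood, and that on $\Psi(Q_{8R})$ the function $d$ is less than $r_0$ and equals the distance to the graph of $\gamma$. The graph lies below the cone $x_n=\gamma(y')+\delta|x'-y'|$, so $y_n/\sqrt{1+\delta^2}\le d(\Psi(y))\le y_n$ in $Q_{8R}$. Consequently,
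\begin{equation}\label{m}
\mu(\Psi(y))=m(y)y_n^\alpha,\qquad |\log m|\le|\alpha|\delta\quad\text{in }Q_{8R}.
\end{equation}
Also, $\det D\Psi=1$, and $J=(D\Psi)^{-1}$ satisfies $|J-I|\le\delta$. We fix finitely many such charts for which the sets $\Psi(Q_{R/2})$ cover $\{x\in\Omega:d(x)<d_0\}$ for some $d_0>0$.

We first record two routine facts about the weighted spaces.

\begin{lemma}\label{spaces}
\textup{(i)} The identity \eqref{weak} holds for all $\varphi\in W^1_2(\Omega,\mu)$.

\textup{(ii)} Let $B\Subset\Omega$ be a fixed ball and $q\in[2,\infty)$. For all $w\in W^1_2(\Omega,\mu)$,
\[
\|w\|_{L_q(\Omega,\mu)}\le N\|\nabla w\|_{L_q(\Omega,\mu)}+N\Big|\int_Bw\,dx\Big| .
\]
\end{lemma}

\begin{proof}
(i) Since $\mu\in L_1(\Omega)$, mollification and dominated convergence give \eqref{weak} for Lipschitz $\varphi$. By a partition of unity and \eqref{m}, it is then enough to approximate a function $f\in W^1_2(\R^n_+,\omega)$ that vanishes outside $Q_{R/2}$ by smooth functions on $\overline{\R^n_+}$ that vanish outside $Q_R$. Take $0\le\psi\in C_0^\infty(B_{1/2}(e_n))$ with integral one, and put $f_t(x)=\int f(x+ty)\psi(y)\,dy$. For small $t$ this is such a function, and $\nabla f_t=(\nabla f)_t$. By Jensen's inequality and Fubini's theorem,
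\[
\int_{\R^n_+}f_t^2\,d\omega\le N\int_{\{z_n>t/2\}}f(z)^2\,\frac1t\int_{(z_n-3t/2)_+}^{z_n-t/2}s^\alpha\,ds\,dz\le N\int_{\R^n_+}f^2\,d\omega .
\]
So the operators $f\mapsto f_t$ are uniformly bounded on $L_2(\R^n_+,\omega)$. They converge to the identity on the dense subspace $C_0^\infty(\R^n_+)$, hence on the whole space. Therefore $f_t\to f$ in $W^1_2(\R^n_+,\omega)$.

(ii) Using \eqref{hardy} with $t=R/2$ in each chart, we get $\|w\|_{L_q(\Omega,\mu)}\le N\|\nabla w\|_{L_q(\Omega,\mu)}+N\|w\|_{L_q(\Omega')}$ for a smooth domain $\Omega'$ with $B\subset\Omega'\Subset\Omega$. Now apply the unweighted Poincar\'e inequality in $\Omega'$.
\end{proof}

\begin{lemma}\label{G-lemma}
If $p>2$ and $\delta$ is small in terms of $n,\kappa,\alpha,p$, then
\[
\|G\|_{L_p(\Omega,\mu)}\le N\|\nabla u\|_{L_2(\Omega,\mu)}+N\|\F\|_{L_p(\Omega,\mu)} .
\]
\end{lemma}

\begin{proof}
On $\{d\ge d_0\}$ we have $G\le N\|\nabla u\|_{L_2(\Omega,\mu)}$, so it suffices to work in one chart. By Lemma~\ref{spaces}(i) and a change of variables, $\tilde u=u\circ\Psi$ is a solution in $Q_{2R}$ with the data
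\[
\tilde\A(y,\xi)=mJ\A(\Psi(y),J^T\xi),\qquad\tilde\F(y)=mJ\F(\Psi(y)).
\]
Until the end of this paragraph, $N_1$ denotes constants depending only on $n,\kappa,\alpha$. For small $\delta$, $\tilde\A$ is a $\kappa/2$-field and $[\tilde\A(y,\cdot)-\A(\Psi(y),\cdot)]\le N_1\delta$. Given $(y',r)\in Q_R$, let $U=\Omega_{3r}(\Psi(y',0))$. Then $\Psi(Q_r(y'))\subset U\subset\Psi(Q_{6r}(y'))$, so $\mu(U)\le N_1\omega(Q_r(y'))$. By \eqref{osc} with $a=\A_{U,\mu}$ and \eqref{BMO},
\[
\Theta(\tilde\A;Q_r(y'),\omega)\le N_1\delta+N_1\Theta(\A;U,\mu)\le N_1\delta .
\]
Thus Theorem~\ref{flat-thm} applies to $\tilde u$ when $\delta$ is small.

Now let $x=\Psi(y',r)$ with $(y',r)\in Q_{R/2}$. Then $r/2\le d(x)\le r$, and $\Psi^{-1}$ maps $B_{d(x)/4}(x)$ into $B'_r(y')\times(r/2,3r/2)$. On this subset of $Q_{2r}(y')$ the weight is comparable to $r^\alpha$. It follows that $G(x)\le N\cE\nabla\tilde u(y',2r)$, and hence
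\[
\int_{\Psi(Q_{R/2})}G^p\,d\mu\le N\int_{Q_R}(\cE\nabla\tilde u)^p\,d\omega\le N\|\nabla u\|^p_{L_2(\Omega,\mu)}+N\|\F\|^p_{L_p(\Omega,\mu)} .\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
As $\mu(\Omega)<\infty$, we have $\|\F\|_{L_2(\Omega,\mu)}\le N\|\F\|_{L_p(\Omega,\mu)}$. By Lemma~\ref{spaces}(ii), $X=\{w\in W^1_2(\Omega,\mu):\int_Bw\,dx=0\}$ is a Hilbert space with the norm $\|\nabla w\|_{L_2(\Omega,\mu)}$. Define $T:X\to X$ by
\[
(Tw,\varphi)_X=\int_\Omega\wei{\A(x,\nabla w)-\F,\nabla\varphi}\,d\mu,\qquad\varphi\in X .
\]
By \eqref{structure}, the map $w\mapsto w-\kappa^3Tw$ is Lipschitz with constant $\sqrt{1-\kappa^4}<1$. So $T$ has exactly one zero. By Lemma~\ref{spaces}(i), the weak solutions are precisely this zero plus constants.

Testing \eqref{weak} with $u$ gives $\|\nabla u\|_{L_2(\Omega,\mu)}\le\kappa^{-1}\|\F\|_{L_2(\Omega,\mu)}$. This is the first estimate in \eqref{main-est} for $p=2$. Together with Lemmas~\ref{whitney} and~\ref{G-lemma}, it gives that estimate for $p>2$. The second estimate then follows from Lemma~\ref{spaces}(ii) with $q=p$.
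\end{proof}

\appendix

\section{Interior estimates for uniformly elliptic equations}\label{app}

For completeness we prove Theorem~\ref{interior-thm}. The argument is the standard one of Caffarelli and Peral \cite{CP}, with the stopping radii of Acerbi and Mingione \cite{AM}. All integrals are taken with respect to Lebesgue measure, and $kB$ denotes the concentric dilate of a ball $B$.

\smallskip\noindent
\emph{Step 1.} We claim that there is $N_0=N_0(n,\kappa)\ge1$ with the following property. For each $\epsilon>0$ there is $\delta_0=\delta_0(n,\kappa,\epsilon)>0$ such that, if $u$ solves the equation in a ball $2B$, $\Theta(\A;2B,1)\le\delta_0$, and $s>0$, then
\begin{equation}\label{approx}
\fint_{2B}\big(|\nabla u|^2+\delta_0^{-1}|\F|^2\big)\le s^2\quad\Longrightarrow\quad\fint_B(|\nabla u|-N_0s)_+^2\le\epsilon s^2 .
\end{equation}
By scaling, we may take $B=B_1$ and $s=1$. Suppose that $a\in\cA_\kappa$, $\dv a(\nabla v)=0$ in $B_2$, and $\fint_{B_2}|\nabla v|^2\le1$. Applying Lemma~\ref{DGM} to $v(\cdot+h)-v$ for small $h\in\R^n$ shows that $|\nabla v|\le N_0$ in $B_1$, which defines $N_0$. If \eqref{approx} failed for some $\epsilon$, there would be counterexamples $u_j$ with $\delta_0=1/j$ and $\int_{B_2}u_j=0$. The proof of Lemma~\ref{compact} applies in $B_2$, with Rellich's theorem in place of \eqref{hardy} and with $\zeta\in C_0^\infty(B_2)$. It gives a subsequence with $\nabla u_j\to\nabla v$ in $L_2(B_1)$, where $v$ is as above. Then $\int_{B_1}(|\nabla u_j|-N_0)_+^2\to0$, a contradiction.

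\smallskip\noindent
\emph{Step 2.} By scaling, let $2r=1$. With $\epsilon$ to be chosen, put
\[
\phi(x)=(1-|x|)^{n/2},\qquad f=\phi|\nabla u|,\qquad g=\delta_0^{-1/2}\phi|\F|,\qquad\rho(x)=(1-|x|)/20 .
\]
In $B_{10\rho(x)}(x)$ we have $2^{-n/2}\le\phi/\phi(x)\le2^{n/2}$. So, for $\rho(x)\le\sigma\le10\rho(x)$,
\[
\fint_{B_\sigma(x)}(f^2+g^2)\le t_0^2:=N(n)\int_{B_1}\big(|\nabla u|^2+\delta_0^{-1}|\F|^2\big),\qquad N(n)\ge1 .
\]
Let $t>t_0$. For almost every $x$ with $f(x)>t$, there is a largest $\sigma\le10\rho(x)$ for which this average equals $t^2$, and this $\sigma$ is less than $\rho(x)$. By Vitali's lemma, there are disjoint balls $B^i$ of this kind, with centers $x^i$, such that the balls $5B^i$ cover almost all of $\{f>t\}$ and
\[
\fint_{B^i}(f^2+g^2)=t^2,\qquad\fint_{10B^i}(f^2+g^2)\le t^2 .
\]
Apply \eqref{approx} with $B=5B^i$ and $s=2^{n/2}t/\phi(x^i)$, and put $N_2=2^nN_0$. We get
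\[
\int_{5B^i}(f-N_2t)_+^2\le N\epsilon t^2|B^i|\le N\epsilon\int_{B^i}\big((f-t/4)_+^2+(g-t/4)_+^2\big),
\]
where the last step uses $f^2\le2(f-t/4)_+^2+t^2/8$ and the same bound for $g$. Write $S_f(t)=\int_{B_1}(f-t)_+^2$, and define $S_g$ likewise. Summing over $i$ gives
\[
S_f(N_2t)\le N(n)\,\epsilon\,\big(S_f(t/4)+S_g(t/4)\big)\qquad\text{for }t>t_0,
\]
while $S_f\le t_0^2$ everywhere. The function $I(L)=\int_0^LS_f(t)t^{p-3}\,dt$ is finite and increases to $c(p)\int_{B_1}f^p$. Multiplying the bounds for $S_f(N_2t)$ by $t^{p-3}$ and integrating over $(0,L)$, we obtain
\[
I(N_2L)\le Nt_0^p+N\epsilon I(N_2L)+N\epsilon\int_{B_1}g^p,\qquad N=N(n,\kappa,p).
\]
Choose $\epsilon=1/(2N)$, which fixes $\delta_0$, and let $L\to\infty$. Then $\int_{B_1}f^p\le Nt_0^p+N\int_{B_1}g^p$. Since $\phi\le1$ in $B_1$ and $\phi\ge2^{-n/2}$ in $B_{1/2}$, Theorem~\ref{interior-thm} follows. \qed

\end{document}
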